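\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\veceta{{\boldsymbol{\eta}}}
\newcommand\p{{\mathbf p}}
\newcommand\x{{\mathbf x}}
\newcommand\z{{\mathbf z}}
\newcommand\vd{{\mathbf d}}
\newcommand\vf{{\mathbf f}}
\newcommand\vF{{\mathbf F}}
\newcommand\K{{\mathcal K}}
\newcommand\eps{{\varepsilon}}
\newcommand\lex{{\mathrm{lex}}}

\title{Computing the nucleolus of weighted voting games\\ from longest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weighted voting game (WVG), each of $n$ agents has an integer weight, and
the winning coalitions are those whose weight reaches a quota. The nucleolus of
such a game can be computed in time polynomial in $n$ and the largest weight
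$W$. Earlier proofs solve linear programs with a constraint for each coalition,
and use separation oracles that must recognize the coalitions whose payoffs have
already been fixed. We give a short proof that needs neither. Coalitions
correspond to paths in the usual dynamic programming graph. For every node and
every arc of this graph, we record the largest deficit of a coalition that passes
through it. We show that lexicographically minimizing the sorted list of these
$O(n^2W)$ numbers yields the nucleolus. The nucleolus can therefore be read off
from a lexicographically smallest point of one explicit polyhedron of
pseudopolynomial size. The same proof covers $k$-vector weighted voting games
with fixed $k$.
\end{abstract}

\section{Introduction}
Agents who earn a reward together must agree on how to share it, and a group that
is offered too little may prefer to act alone. {\em Coalitional game theory}
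models this by assigning a value to each group. As there are exponentially many
groups, algorithmic work concentrates on games with short descriptions.

{\em Weighted voting games} are a basic example. A group has value 1 when the
weights of its members add up to at least a given quota, and value 0 when they do
not. The weights may stand for seats in a parliament, or for the resources that
agents can commit to a task.

In most of these games, every division of the reward leaves some group with less
than its value. The {\em nucleolus} is the division that makes the largest
shortfall as small as possible, then the second largest, and so on. Elkind,
Goldberg, Goldberg and Wooldridge~\cite{EGGW} proved that it is NP-hard to
compute when the weights are written in binary, and asked whether it can be found
in pseudopolynomial time. The following answer was stated by Elkind and
Pasechnik~\cite{EP} and established by Pashkovich~\cite{Pash}; its history is
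discussed in Section~\ref{sec:relwork}.

\begin{theorem}\label{thm:main}
The nucleolus of a WVG with non-negative integer weights $w_1,\dots,w_n$ and
quota $q$ can be computed exactly by a deterministic algorithm whose running time
is polynomial in $n$ and $W=\max_i w_i$.
\end{theorem}

The purpose of this paper is to give a simpler proof. Earlier arguments fix the
payoffs of more and more coalitions, so they have to describe the exponentially
many coalitions that remain and optimize over them. We never fix a coalition.
Instead, we replace the $2^n$ deficits, once and for all, by $O(n^2W)$
longest-path lengths. A telescoping sum and a midpoint argument show that this
does not change the lexicographic minimizer, and standard linear programming then
finds it. The proof has no separation oracle, relative interior point, subspace
of fixed coalitions, dimension count or modular arithmetic. The only algorithm
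it takes from the literature is one for solving an explicitly given linear program.

Section~\ref{sec:relwork} reviews earlier work and the sources of our tools, and
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:algo}. Section~\ref{sec:conclusion} contains extensions and an
open question.

\section{Related work}\label{sec:relwork}
The nucleolus is due to Schmeidler~\cite{Schm}. It is usually computed by the
successive linear programs of Kopelowitz~\cite{Kop}, or by their refinement due
to Maschler, Peleg and Shapley~\cite{MPS}, known as the MPS scheme.

Elkind and Pasechnik~\cite{EP} construct separation oracles for Kopelowitz's
programs by counting the coalitions with the largest deficits. As reported
in~\cite{Pash}, Solymosi found a gap in the SODA version of this argument, and it
is not known that its last program has a unique solution. Pashkovich~\cite{Pash}
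proves Theorem~\ref{thm:main} with a variant of the MPS scheme. His oracle finds a
coalition of largest deficit outside a given linear subspace, by running dynamic
programs modulo several primes. K\"onemann and Toth~\cite{KT} extend this method
to a wide class of dynamic programs.

More recently, Ebert and Ellerbrock~\cite{EE} showed that avoiding a subspace
reduces to constraints of the form $\sum_{i\in S}a_i\ne0$. For WVGs this makes
the primes unnecessary, since a dynamic program can keep, in each state, the best
two coalitions with different values of this sum. This is the shortest earlier
route that we know of. It still rests on the MPS scheme, the maintenance of the
subspace, and the equivalence of separation and optimization; Lu, Xiao and
Fang~\cite{LXF} give a detailed account of these steps, including the sizes of
the numbers involved.

Our proof combines several known ideas. Tanaka and Matsui~\cite{TM} use
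essentially our graph, together with path potentials, to write a linear program
of pseudopolynomial size for the least core, that is, for minimizing the largest
deficit alone. Sorting a short list of maximum deficits is the idea behind the
{\em lexicographic kernel}~\cite{Yarom,FKK}. There the maxima are indexed by pairs
of agents, and a minimizer need not be the nucleolus. Lemma~\ref{lem:identity} is
an instance of the factorization into max-marginals known in graphical
models~\cite{Dawid,WJW}, and averaging two solutions is the standard way to show
that the nucleolus is unique. The linear description of the sum of the $j$
largest entries of a vector is taken from Ogryczak and Tamir~\cite{OT}. It was
applied to lexicographic optimization in~\cite{OS}, and to the nucleolus, with
all coalitions listed, in~\cite{PP}. The step that we have not found in earlier
work is Theorem~\ref{thm:reduction}, which says that the maxima over nodes and
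arcs suffice for the nucleolus. All the lemmas we use are proved below.

\section{Preliminaries and Notation}\label{sec:prelim}
Let $I=\{1,\dots,n\}$ be the set of agents. For a {\em coalition} $S\subseteq I$,
write $w(S)=\sum_{i\in S}w_i$, and define $p(S)$ in the same way for
$\p\in\mathbb R^n$. The {\em value} $\nu(S)$ is 1 if $w(S)\ge q$, and 0 otherwise.
As in~\cite{EP}, we assume that $\nu(I)=1$, and call $\p$ an {\em imputation} if
$\p\ge0$ and $p(I)=1$. In size bounds, $W$ stands for $\max\{W,1\}$.

The {\em deficit} of $S$ under $\p$ is $d(\p,S)=\nu(S)-p(S)$. For a vector
$\lambda$, let $\lambda^\downarrow$ denote its entries sorted in non-increasing
order, and put $\vd(\p)=(d(\p,S))_{S\subseteq I}^{\downarrow}$. The
{\em nucleolus} $\veceta$ is the imputation for which $\vd(\veceta)$ is smallest
in the lexicographic order $\le_\lex$. It exists and is unique~\cite{Schm}.

We will twice compare sorted vectors by means of the following observation.

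\begin{lemma}\label{lem:compare}
Let $\lambda$ and $\mu$ be real vectors with the same finite index set, and let
$K$ be a non-empty set of indices. If $\lambda_i\le\mu_i$ for all $i\notin K$,
and $\max_{i\in K}\lambda_i<\max_{i\in K}\mu_i$, then
$\lambda^\downarrow<_\lex\mu^\downarrow$.
\end{lemma}
\begin{proof}
Let $\tau=\max_{i\in K}\mu_i$, and suppose that exactly $h$ entries of $\lambda$
are at least $\tau$. They all lie outside $K$, so the corresponding entries of
$\mu$ are at least as large. Hence $\lambda^\downarrow_i\le\mu^\downarrow_i$ for
$i\le h$. As $\mu$ has a further entry equal to $\tau$ inside $K$, we also have
$\lambda^\downarrow_{h+1}<\tau\le\mu^\downarrow_{h+1}$.
\end{proof}

Finally, we need two textbook facts about linear programming.
\begin{itemize}
\item[(A)] A feasible and bounded linear program with explicitly given rational
data has an optimal solution, and one can be found in time polynomial in the
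encoding length of the program~\cite[Thm.~13.4]{Schr}. In particular, the optimal
value has polynomial encoding length.
\item[(B)] The set of optimal solutions of such a program is a face of its
feasible region, that is, it is obtained by turning some of the defining
inequalities into equations~\cite[Sec.~8.3]{Schr}.
\end{itemize}

\section{Algorithm}\label{sec:algo}
In Section~\ref{sec:paths} we represent coalitions as paths, and define the
quantities that will replace their deficits. Section~\ref{sec:reduction} shows
that minimizing these quantities gives the nucleolus, and Section~\ref{sec:lp}
carries out the minimization.

\subsection{Representing coalitions by paths}\label{sec:paths}
We build an acyclic directed graph, layer by layer, from the source $s=(0,0)$.
A node $(i,\sigma)$ records that the agents chosen from $\{1,\dots,i\}$ have total
weight $\sigma$. Each arc $e$ has a length $\ell_e(\p)$, which is an affine
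function of $\p$.
\begin{itemize}
\item For $i=1,\dots,n$, two arcs leave each node $(i-1,\sigma)$. One omits agent
$i$, ends at $(i,\sigma)$, and has length 0. The other chooses agent $i$, ends at
$(i,\sigma+w_i)$, and has length $-p_i$. (They are parallel if $w_i=0$.)
\item One arc leaves each node $(n,\sigma)$. It ends at the sink $t$, and has
length 1 if $\sigma\ge q$ and length 0 otherwise.
\end{itemize}
The $s$--$t$ paths are in bijection with the coalitions, and the path of $S$ has
length $d(\p,S)$. Every node and every arc lies on some $s$--$t$ path. Let $C$ be
the set of all nodes and arcs, and let $m=|C|$. Since $0\le\sigma\le nW$, we have
$m=O(n^2W)$.

For each $c\in C$, define
\[
f_c(\p)=\max\{d(\p,S)\mid \text{the path of $S$ contains $c$}\}.
\]
This is a maximum of affine functions, so it is convex in $\p$. Let $\alpha_v$ and
$\beta_v$ be the lengths, under $\p$, of a longest $s$--$v$ path and a longest
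$v$--$t$ path, respectively. The two parts of a path on either side of $c$ can be
chosen independently, so for every node $v$ and every arc $e$ from $u$ to $v$,
\begin{equation}\label{eq:f}
f_v(\p)=\alpha_v+\beta_v,\qquad f_e(\p)=\alpha_u+\ell_e(\p)+\beta_v .
\end{equation}
The deficit of any coalition can be recovered from the maxima along its own path.

\begin{lemma}\label{lem:identity}
Let $s=v_0,e_1,v_1,\dots,e_h,v_h=t$ be the path of $S$. Then, for every $\p$,
\[
d(\p,S)=\sum_{i=1}^{h}f_{e_i}(\p)-\sum_{i=1}^{h-1}f_{v_i}(\p).
\]
\end{lemma}
\begin{proof}
Substitute~\eqref{eq:f} into the right-hand side. The terms $\alpha_{v_i}$ and
$\beta_{v_i}$ cancel for $0<i<h$, and $\alpha_s=\beta_t=0$. What remains is
$\sum_{i=1}^h\ell_{e_i}(\p)=d(\p,S)$.
\end{proof}

\subsection{Replacing the deficit vector}\label{sec:reduction}
Put $\vf(\p)=(f_c(\p))_{c\in C}^{\downarrow}$. This vector has only $m$ entries,
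but it can take the place of $\vd(\p)$ in the definition of the nucleolus.

\begin{theorem}\label{thm:reduction}
If an imputation $\p$ satisfies $\vf(\p)\le_\lex\vf(\x)$ for every imputation
$\x$, then $\p=\veceta$.
\end{theorem}
\begin{proof}
Suppose that $\p\neq\veceta$. Let $K=\{c\in C\mid f_c(\p)\ne f_c(\veceta)\}$, and
let $\K$ be the set of coalitions whose paths contain an element of $K$. By
Lemma~\ref{lem:identity},
\begin{equation}\label{eq:outside}
d(\p,S)=d(\veceta,S)\qquad\text{for all } S\notin\K .
\end{equation}
Some singleton has different deficits under $\p$ and $\veceta$, so $\K$ and $K$
are non-empty. By the definition of $f_c$, every $\x$ satisfies
\begin{equation}\label{eq:inside}
\max_{S\in\K}d(\x,S)=\max_{c\in K}f_c(\x).
\end{equation}

Let $\tau=\max_{c\in K}f_c(\p)$. If we had $\max_{c\in K}f_c(\veceta)>\tau$,
then~\eqref{eq:outside}, \eqref{eq:inside} and Lemma~\ref{lem:compare} would give
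$\vd(\p)<_\lex\vd(\veceta)$, contrary to the definition of $\veceta$. Thus, for
every $c\in K$, the numbers $f_c(\p)$ and $f_c(\veceta)$ are distinct and both at
most $\tau$, so their average is less than $\tau$.

Now consider the imputation $\x=(\p+\veceta)/2$. By convexity, $f_c(\x)<\tau$ for
$c\in K$, and $f_c(\x)\le f_c(\p)$ for $c\notin K$. Lemma~\ref{lem:compare} gives
$\vf(\x)<_\lex\vf(\p)$, contrary to the choice of $\p$.
\end{proof}

\subsection{Solving the smaller problem}\label{sec:lp}
Let $F_j(\p)$ be the sum of the first $j$ entries of $\vf(\p)$, and put
$\vF(\p)=(F_1(\p),\dots,F_m(\p))$. Taking partial sums preserves the
lexicographic order, so it is enough to minimize $\vF$.

Let $Q$ be the polyhedron in the variables $p_i,a_v,b_v,g_c,r_j,y_{j,c},z_j$
defined by the following constraints. Here $v$ ranges over the nodes, $e=(u,v)$
over the arcs, $c$ over $C$, and $j$ over $1,\dots,m$.
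\begin{align}
&\p\ge0,\qquad p(I)=1, \label{eq:Q1}\\
&a_s=b_t=0,\qquad a_v\ge a_u+\ell_e(\p),\qquad b_u\ge\ell_e(\p)+b_v, \label{eq:Q2}\\
&g_v=a_v+b_v,\qquad g_e=a_u+\ell_e(\p)+b_v, \label{eq:Q3}\\
&y_{j,c}\ge0,\qquad y_{j,c}\ge g_c-r_j,\qquad
 z_j=j\,r_j+\textstyle\sum_{c\in C}y_{j,c}. \label{eq:Q4}
\end{align}
This system has $O(m^2)$ variables and constraints, and its coefficients are
integers of absolute value at most $m$.

\begin{lemma}\label{lem:Q}
Every point of $Q$ satisfies $\z\ge\vF(\p)$ coordinatewise. Every imputation $\p$
extends to a point of $Q$ with $\z=\vF(\p)$.
\end{lemma}
\begin{proof}
Summing~\eqref{eq:Q2} along longest paths gives $a_v\ge\alpha_v$ and
$b_v\ge\beta_v$. Hence $g_c\ge f_c(\p)$ by~\eqref{eq:f} and~\eqref{eq:Q3}. If
$J\subseteq C$ consists of $j$ elements with the largest values $f_c(\p)$,
then~\eqref{eq:Q4} gives
\[
z_j\ \ge\ \sum_{c\in J}(r_j+y_{j,c})\ \ge\ \sum_{c\in J}g_c\ \ge\ F_j(\p).
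\]
For the second claim, take $a_v=\alpha_v$, $b_v=\beta_v$ and $g_c=f_c(\p)$. Let
$r_j$ be the $j$th entry of $\vf(\p)$, let $y_{j,c}=\max\{0,g_c-r_j\}$, and
define $z_j$ by~\eqref{eq:Q4}. All the constraints hold, and each inequality in
the last display is an equality.
\end{proof}

The algorithm sets $Q_0=Q$ and, for $j=1,\dots,m$, uses~(A) to compute
\[
\eps_j=\min_{Q_{j-1}}z_j,\qquad\text{and sets}\qquad
Q_j=Q_{j-1}\cap\{z_j=\eps_j\}.
\]
It outputs the $\p$-part of the optimal solution found in the last step.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deficits under an imputation are at least $-1$. By Lemma~\ref{lem:Q}, the
polyhedron $Q$ is therefore non-empty and satisfies $z_j\ge-j$, so each of the
programs is feasible and bounded. The last solution, with parts $\p^*$ and
$\z^*$, has the lexicographically smallest $\z$ in $Q$. For every imputation
$\x$, the two claims of Lemma~\ref{lem:Q} now give
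\[
\vF(\p^*)\le_\lex\z^*\le_\lex\vF(\x).
\]
Hence $\vf(\p^*)\le_\lex\vf(\x)$, and $\p^*=\veceta$ by
Theorem~\ref{thm:reduction}.

It remains to check that the numbers $\eps_j$ stay short. By~(B) and induction,
$Q_{j-1}$ is a face of $Q$, so it can also be described by
\eqref{eq:Q1}--\eqref{eq:Q4} with some inequalities turned into equations. This
description does not involve $\eps_1,\dots,\eps_{j-1}$. Applying~(A) to it shows
that the encoding length of $\eps_j$ is bounded by a polynomial in $m$ that does
not depend on $j$. Thus the algorithm solves $m$ linear programs, each of size
polynomial in $m=O(n^2W)$.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}
We have shown that the nucleolus of a WVG is found by minimizing the sorted
lengths of the longest paths through the nodes and arcs of its dynamic
programming graph. The weights were needed only to construct this graph, so the
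argument proves the following more general statement.

\begin{theorem}\label{thm:general}
Suppose that a coalitional game is given by the rational number $\nu(I)\ge0$ and
an acyclic directed graph whose arc lengths are rational affine functions of
$\p$. Suppose that the $s$--$t$ paths are in bijection with the coalitions, and
that the path of each $S$ has length $\nu(S)-p(S)$. Then the nucleolus can be
computed in time polynomial in the size of this description.
\end{theorem}
\begin{proof}
Delete the nodes and arcs that lie on no $s$--$t$ path, replace $p(I)=1$ by
$p(I)=\nu(I)$, and repeat Section~\ref{sec:algo}. The programs are bounded
because the set of imputations is compact, and their sizes are polynomial in the
size of the input.
\end{proof}

Games of this kind also fall within the scope of the method of~\cite{KT}; what is
new is the proof. One example is given by {\em $k$-vector weighted voting games},
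where a coalition has to win in each of $k$ WVGs. Taking $\sigma$ to be the vector
of the $k$ partial weights gives $m=O(n(nW+1)^k)$, which is polynomial in $n$ and
$W$ for fixed $k$.

Some authors require an imputation to satisfy $p_i\ge\nu(\{i\})$ instead of
$p_i\ge0$. Whenever such imputations exist, our proof applies to this convention
as well, with the corresponding change in~\eqref{eq:Q1}.

We have aimed at a short proof and make no claim of a better running time. In
particular, we solve $m$ explicit linear programs, whereas the MPS scheme solves
at most $n$ implicit ones. It would be interesting to know whether $\vf$ can be
minimized by a combinatorial algorithm, without general linear programming.

\end{document}
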